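\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\mx}{\overline m}
\newcommand{\mn}{\underline m}
\newcommand{\CI}{\mathrm{CI}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Var}{Var}

\title{\Large Exact Bias, Optimal Weights, and Inference for Spatial Regression under a Constraint on Moran's I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spatial regression is often used in the hope that it adjusts for unmeasured confounders that are spatially autocorrelated. Woodward, Dominici, and Zubizarreta (2025) bounded the remaining bias in terms of the confounder's Moran's I and its magnitude. We determine what Moran's I can guarantee, in finite samples and for every design and spatial matrix. We show that: (i) the worst-case bias of any balancing weights is given exactly by a one-dimensional minimization, and can be smaller than the earlier bound by an arbitrarily large factor; (ii) the optimal weights come from conditional autoregressive covariances, no estimator improves their worst-case root mean squared error by more than a factor of two, and two is the best constant; and (iii) above an explicit threshold, Moran's I alone confines the effect to a bounded interval. In that range we construct a confidence interval that requires neither the magnitude of the confounding nor the error variance. Its expected length is minimax at every value of both, up to constants that do not depend on the design.
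\end{abstract}

\section{Introduction}
\subsection{Spatially autocorrelated confounders}

Studies of environmental interventions rarely measure every variable that affects both treatment and outcome. In the Superfund study of \citet{wdz}, for example, local funding may influence which sites are cleaned up and also the health of infants born nearby. An investigator may be willing to say that such a variable is similar at neighboring sites, yet have no model for it and little idea of its size. Moran's I expresses that belief in one number. Our goal is to find exactly how much this number says about the treatment effect.

\subsection{Spatial regression and confounding bias}

\citet{paciorek} showed in Gaussian process models that spatial regression reduces bias when the treatment varies more locally than the confounder. \citet{dupont} and \citet{narcisi} express the bias through the spectrum of the error covariance. Asymptotic work gives conditions for consistency \citep{gilbert,datta} and minimax rates in stationary spectral models \citep{huang}. \citet{pan} obtains partial identification in additive risk models from benchmark variables.

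The closest work is \citet{wdz}, henceforth WDZ. Building on \citet{cz}, they write generalized least squares (GLS) as a balancing weights estimator. Their Proposition 5.1 then bounds its bias by Moran's I, with no distributional assumption on the confounder. To our knowledge this is the best available bound of its kind. They note that it can be conservative, and they rely on nonlinear programming for their diagnostic. The bound also leaves open whether GLS makes good use of Moran's I, and it depends on the unknown magnitude of the confounding.

\subsection{Contribution and outline}

We address all three points. First, we replace the bound by the exact worst-case bias. We also give a closed-form bound that is never larger than that of WDZ and is attained in balanced random effects designs.

Second, we find the optimal weights and compare them with all estimators. For convex classes, linear estimators are nearly minimax \citep{ik,donoho}, and \citet{akk} develop this theory for regression coefficients. A bound on Moran's I defines a nonconvex class, and over nonconvex classes linear estimators can fail to be rate optimal \citep{cailow}. We show that here they lose at most a factor of two, and that this factor is sharp. By contrast, the GLS estimator studied by WDZ can be inconsistent for every choice of its hyperparameter in designs where root-$n$ estimation is possible.

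Third, we remove the magnitude from the assumptions. Under convex symmetric restrictions, a bound on the magnitude cannot usefully be chosen from the data \citep{akk}. Under a restriction on Moran's I it can, and we determine the optimal length of the resulting confidence intervals for every design.

Section \ref{sec:setup} fixes notation, and Sections \ref{sec:bias}--\ref{sec:ci} present the three results in turn. Sections \ref{sec:practice} and \ref{sec:disc} cover their use and their limits. Proofs are in the Supplementary Materials.

\section{Spatial regression as weighting}
\label{sec:setup}

Let $Z\in\{0,1\}^n$ be the treatment and $X$ the covariate matrix, which includes an intercept. We assume that $(X,Z)$ has full column rank. As in Proposition 5.1 of WDZ, the outcome is linear in an unmeasured confounder $U$ with coefficient $\gamma$, and we condition on $(X,Z,U)$. Absorbing the mean of $U$ into the intercept gives
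\begin{equation}\label{model}
Y=X\beta+\tau Z+u+\epsilon,\qquad u=\gamma(U-\bar U1),
\end{equation}
where the errors are independent with mean zero and variance $\sigma^2>0$. Under the consistency, positivity, and ignorability assumptions of WDZ, $\tau$ is the average treatment effect on the treated. We write $\mu=\E Y$, and we call $\|u\|$ the magnitude of the confounding.

Let $S$ be a positive semidefinite spatial matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, where $\lambda_1>0$. Let $P$ be the projection onto $H=1^\perp$, and put $A=PSP/\lambda_1$. In the normalization of WDZ, Moran's I of a nonconstant vector $x$ is
\[
\I(x)=x^\top Ax/x^\top Px .
\]
Its range is $[\mn,\mx]$, where $\mn$ and $\mx$ are the extreme eigenvalues of $A$ on $H$. We assume $\mn<\mx$ and put $D=\mx P-A\succeq0$. The confounders with Moran's I at least $m$ form the classes
\[
\C(m)=\{u\in H:u^\top Au\ge m\|u\|^2\},\qquad \C(m,R)=\{u\in\C(m):\|u\|\le R\}.
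\]

Weights $w_i$ that sum to one in each treatment group and balance $X$ correspond, through $l_i=(2Z_i-1)w_i$, to the set
\[
\mathcal L=\{l:X^\top l=0,\ Z^\top l=1\}\subset H .
\]
The estimator $l^\top Y$ has bias $l^\top u$ and variance $\sigma^2\|l\|^2$. GLS with covariance $\Sigma$ uses the $l\in\mathcal L$ that minimizes $l^\top\Sigma l$, and the minimum is its model-based variance (WDZ, Proposition 4.2). For $\Sigma=\sigma^2I+\rho^2S$ and $\I(U)=m$, the bound of WDZ is $|l^\top u|\le\|u\|\,\psi^{\rm W}_l(m)$, where
\begin{equation}\label{wdzbound}
\psi^{\rm W}_l(m)^2=\frac{(s_1+s_n)^2}{4s_1s_n}\cdot\frac{l^\top\Sigma l}{\sigma^2+\rho^2\lambda_1m},\qquad s_k=\sigma^2+\rho^2\lambda_k .
\end{equation}

Our examples use the random effects model, in which $S_{ij}=1$ if units $i$ and $j$ share a cluster and $S_{ij}=0$ otherwise. With at least two clusters of a common size $k\ge2$, the matrix $A$ is a projection and $\I(x)$ is the between-cluster share of the variance of $x$. We call this design balanced.

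\section{The exact bias of a spatial contrast}
\label{sec:bias}

The following result applies to all balancing weights, and hence to GLS under the random effects, conditional autoregressive, and Gaussian process models.

\begin{proposition}[Exact worst-case bias]\label{exact}
Let $l\in\mathcal L$ and $m\in[\mn,\mx]$. The maximum of $|l^\top u|$ over unit vectors $u\in H$ with $\I(u)=m$ is $\psi_l(m)$, where
\begin{equation}\label{psi}
\psi_l(m)^2=\inf_{t\notin[\mn,\mx]}\ (t-m)\,l^\top(tI-A)^{-1}l
\end{equation}
and the inverse is taken on $H$. The function $\psi_l^2$ is concave and reaches its maximum $\|l\|^2$ at $m=\I(l)$. The maximum of $|l^\top u|$ over $\C(m,R)$ is $R\,\bar\psi_l(m)$, where $\bar\psi_l$ is defined by \eqref{psi} with the infimum restricted to $t>\mx$.
\end{proposition}

Autocorrelation therefore begins to help only when the confounder's Moran's I exceeds that of the signed weights. The proof is a multiplier argument of the kind used for trust regions \citep{more}, and it constructs a confounder that attains the maximum. A closed-form bound needs only the Moran's I of the weights.

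\begin{corollary}[Comparison with the earlier bound]\label{cosine}
Let $\theta(m)=\arcsin\sqrt{(m-\mn)/(\mx-\mn)}$. For all $l\in\mathcal L$, $m\in[\mn,\mx]$, and $\rho^2\ge0$,
\[
\psi_l(m)\ \le\ \|l\|\cos\{\theta(m)-\theta(\I(l))\}\ \le\ \psi^{\rm W}_l(m).
\]
The first inequality is an equality whenever $A$ has two distinct eigenvalues on $H$. Moreover, $\psi^{\rm W}_l(m)\ge\|l\|/2$ always.
\end{corollary}

The Cauchy--Schwarz inequality gives the bound $\|l\|$ with no spatial information at all, so \eqref{wdzbound} can never certify more than a halving of it. The true gain can be arbitrarily large. In a balanced design with $X=1$ and $j=\I(Z)<1$, the GLS weights are proportional to $\Sigma^{-1}PZ$, and
\[
\frac{\psi_l(1)^2}{\|l\|^2}=\I(l)=\frac{j}{j+(1-j)(1+k\rho^2/\sigma^2)^2}.
\]
For fixed $j$ and $\rho^2>0$, this tends to zero as the cluster size $k$ grows.

\section{Optimal weights across space}
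\label{sec:opt}

\subsection{The smallest attainable bias}

Let $z$ be the ordinary least squares (OLS) residual of $Z$ on $X$. Let $\tilde z=P(Z-X\tilde\beta)$, where $\tilde\beta$ minimizes $(Z-X\beta)^\top D(Z-X\beta)$.

\begin{proposition}[Smallest worst-case bias]\label{minbias}
Let $m\in[\mn,\mx]$. If $m\le\I(z)$, then $\min_{l\in\mathcal L}\bar\psi_l(m)=1/\|z\|$, and OLS attains the minimum. If $\I(\tilde z)<\mx$ and $m\ge\I(\tilde z)$, then
\[
\min_{l\in\mathcal L}\bar\psi_l(m)=\frac1{\|\tilde z\|}\sqrt{\frac{\mx-m}{\mx-\I(\tilde z)}},
\]
and the weights $\tilde l=D\tilde z/\tilde z^\top D\tilde z$ attain the minimum for all such $m$ at once.
\end{proposition}

When $X=1$ we have $z=\tilde z$, and the two cases meet at $m=\I(Z)$. Spatial adjustment can then reduce the worst-case bias of OLS only if the confounder is more autocorrelated than the treatment. This is a finite-sample, distribution-free form of the principle of \citet{paciorek}.

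\subsection{Balancing bias and variance}

The smallest worst-case mean squared error of a weighting estimator over $\C(m,R)$ is
\begin{equation}\label{V}
V=\min_{l\in\mathcal L}\{\sigma^2\|l\|^2+R^2\bar\psi_l(m)^2\}.
\end{equation}

\begin{proposition}[Minimax estimation]\label{minimax}
Let $m\in[\mn,\mx)$ and $R>0$.

(a) $V$ is the infimum over $t>\mx$ of the model-based GLS variance under
\begin{equation}\label{car}
\Sigma_t=\sigma^2I+R^2(t-m)(tI-A)^{-1}.
\end{equation}
Along any minimizing sequence of $t$, the GLS weights converge to the unique solution of \eqref{V}.

(b) With Gaussian errors, and with the infimum taken over all estimators,
\[
\frac V4\ \le\ \inf_{\hat\tau}\ \sup_{\beta,\ \tau,\ u\in\C(m,R)}\E(\hat\tau-\tau)^2\ \le\ V .
\]
(c) Neither constant in (b) can be improved uniformly over designs and values of $(m,R,\sigma)$.
\end{proposition}

The spatial term in \eqref{car} has conditional autoregressive form, with proximity matrix $A$. Thus the matrix that defines Moran's I should enter the precision of the spatial error, and not its covariance. The proof shows that the convex hull of $\C(m,R)$ is an intersection of two ellipsoids, a class familiar from optimal recovery \citep{melkman}. It then adapts the hardest one-dimensional subproblem of \citet{donoho}. That subproblem may lie outside $\C(m,R)$, but a translate of half of it always lies inside.

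The choice of covariance can decide consistency. Take four clusters of sizes $2k,2k,k,k$, treat the first and third, and let $X=1$, $m=1-1/n$, and $R^2=n=6k$. GLS with $\Sigma=\sigma^2I+\rho^2S$ averages the contrast between the large clusters and the contrast between the small ones, weighting clusters of size $n_c$ in proportion to $n_c/(\sigma^2+\rho^2n_c)$. The large clusters therefore receive weight at least $1/2$. The confounder with cluster values $(1,-1,0,0)$ lies in $\C(m,R)$ and produces bias at least $1$ for every $\rho^2$.

In the same design, the contrast $l$ between the small clusters has $\|l\|^2=12/n$ and $Dl=l/2$. On $\C(m,R)$ we have $u^\top Du\le1$, so $(l^\top u)^2\le2\|l\|^2u^\top Du\le24/n$. Hence $V\le(12\sigma^2+24)/n$.

Part (b) extends to several spatial structures at once, which is the aim of the spatial weighting estimator of WDZ. If $u=\sum_ju_j$, where each $u_j$ has its own matrix $S_j$ and bounds $(m_j,R_j)$, then (b) holds with $R\bar\psi_l(m)$ in \eqref{V} replaced by the sum of the separate worst-case biases.

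\section{Inference from Moran's I alone}
\label{sec:ci}

We now assume only that $u\in\C(m)$, with no bound on its magnitude.

\subsection{Identification}

Call $(\mu,\tau)$ \emph{compatible} if $\mu=X\beta+\tau Z+u$ for some $\beta$ and some $u\in\C(m)$. Let $m^*$ be the largest Moran's I of a nonconstant vector in $\col(X,Z)$. Let $W$ be $(X,Z)$ with the intercept removed, and let $e$ be the coordinate vector that selects its column $Z$. Put $Q=A-mP$ and $N=-W^\top QW$. For $m>m^*$ the matrix $N$ is positive definite, and we define
\[
l_0=-QWN^{-1}e,\qquad G=(e^\top N^{-1}e)\,(Q+QWN^{-1}W^\top Q).
\]
Direct multiplication shows that $l_0\in\mathcal L$ and that $G$ vanishes on $\col(X,Z)$.

\begin{proposition}[Sharp identified set]\label{ident}
If $m<m^*$, then for every $\mu$, all $\tau$ of sufficiently large absolute value are compatible with $\mu$. If $m>m^*$, then $(\mu,\tau)$ is compatible if and only if
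\begin{equation}\label{set}
(\tau-l_0^\top\mu)^2\le\mu^\top G\mu .
\end{equation}
\end{proposition}

A confounder that is more autocorrelated than everything in the span of the regressors must leave a trace in the residuals, and \eqref{set} converts that trace into a bound on the effect. The set has the quadratic form familiar from \citet{fieller}.

\subsection{Confidence intervals of optimal length}

\begin{assumption}[Errors]\label{errors}
For a known $\kappa\ge3$, the variables $\epsilon_i/\sigma$ have fourth moments and densities bounded by $\kappa$.
\end{assumption}

Gaussian errors satisfy this assumption. Fix $\alpha\in(0,1)$. A confidence set is \emph{honest} if it covers $\tau$ with probability at least $1-\alpha$ for all $\beta$, $\tau$, $\sigma>0$, and $u\in\C(m)$. When $m<m^*$, Proposition \ref{ident} and Fubini's theorem show that every honest set has infinite expected length. We therefore take $m^*<m<\mx$.

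Write $G=G_+-G_-$ for the decomposition into positive and negative parts, and let $g=(g_1\ge\dots\ge g_n)$ be the eigenvalues of $G$. Since $m<\mx$, we have $g_1>0$. Let $\Pi$ be the projection onto $\col(X,Z)^\perp$, and define
\[
J=\Pi+G_-/g_1,\qquad \nu=\tr J,\qquad
\phi=\phi(g)=\min_{b\ge g}\Big\{\|b\|+\Big(\sum_ib_i\Big)_+\Big\},
\]
where $b\ge g$ is meant coordinatewise. For $\Omega\succeq0$ and $\omega,s>0$, let
\[
F_\Omega(\omega,s)^2=\omega^2+l_0^\top(s^{-2}I+\omega^{-2}\Omega)^{-1}l_0 .
\]
The optimal length will be of order
\begin{equation}\label{Lambda}
\Lambda(R,\sigma)=F_{G_-}(\omega_R,\sigma_R),\qquad
\omega_R^2=g_1R^2+\sigma^2\phi,\qquad \sigma_R^2=\sigma^2+R^2/\nu .
\end{equation}
Here $R$ bounds $\|\Pi u\|$, the magnitude of the confounding left in the residuals. The term $g_1R^2$ is the largest squared half-width of \eqref{set}, and $\sigma^2\phi$ measures the confounding that noise can hide.

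To construct the interval, choose a minimizer $b$ in the definition of $\phi$ with $b_i\le(g_i)_+$ and $\sum_ib_i\ge0$. Such a minimizer exists: lowering $b_i$ to $(g_i)_+$ does not increase the objective, and neither does raising negative entries toward zero while the sum is negative. Let $B$ have the eigenvectors of $G$ and the eigenvalues $b$, and put $M=B-G\succeq0$. Define
\[
\hat\sigma^2=Y^\top JY/\nu,\qquad
\hat\omega^2=|Y^\top BY|+\hat\sigma\|BY\|,\qquad
l_r=(I+rM)^{-1}l_0 .
\]
Each $l_r$ lies in $\mathcal L$, because $M$ vanishes on $\col(X,Z)$. The interval is
\begin{equation}\label{CI}
\widehat\CI=l_{\hat r}^\top Y\pm C\,F_M(\hat\omega,\hat\sigma),\qquad \hat r=\hat\sigma^2/\hat\omega^2 .
\end{equation}

\begin{proposition}[Optimal inference without the magnitude]\label{honest}
Let $m^*<m<\mx$. There are constants $C,C'$ that depend only on $(\alpha,\kappa)$, and $c>0$ that depends only on $\alpha$, such that the following hold for every design and every $S$.

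(a) Under Assumption \ref{errors}, the interval \eqref{CI} is honest. For all $R\ge0$ and $\sigma>0$, and all $u\in\C(m)$ with $\|\Pi u\|\le R$, it satisfies $\E|\widehat\CI|\le C'\Lambda(R,\sigma)$.

(b) Under Gaussian errors, every honest confidence set $\CI$ satisfies, for all $R\ge0$ and $\sigma>0$,
\[
\sup_{\beta,\ \tau,\ u\in\C(m):\ \|\Pi u\|\le R}\E|\CI|\ \ge\ c\,\Lambda(R,\sigma).
\]
\end{proposition}

A single interval is therefore optimal, up to constants, at all values of $R$ and $\sigma$. The lower bound combines the length identity of \citet{pratt} with a mixture argument of the type used for confidence balls \citep{baraud}.

For illustration, take a balanced design with $K$ clusters, $X=1$, $\I(Z)\le1/4$, and $1/2\le m<1$. Supplementary Section \ref{sec:example} shows that, up to absolute constants,
\begin{equation}\label{reex}
V\asymp\frac{\sigma^2+(1-m)R^2}{\|z\|^2},\qquad
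\Lambda(R,\sigma)^2\asymp\frac{\sigma^2+(1-m)(R^2+\sigma^2\sqrt K)}{\|z\|^2}.
\end{equation}
Once $R\ge\sigma K^{1/4}$, the interval's length has the same order as the minimax error of an investigator who knows both $R$ and $\sigma$.

\section{Practical considerations}
\label{sec:practice}

First, the curve $m\mapsto\psi_l(m)$ is the bias diagnostic of WDZ. It can be computed from one eigendecomposition and a scalar search for each $m$. The optimal weights need only a scalar search as well, and neither computation uses the outcomes.

Second, investigators should report $m^*$, since it is the least autocorrelation that must be assumed of the confounder when its magnitude is unknown. Strongly autocorrelated covariates make $m^*$ large. One may then place the bound on the residual of $U$ from its regression on $X$. The propositions hold with the same proofs after taking $H=\col(X)^\perp$, $P$ the projection onto $H$, and $W=Z$. The threshold becomes $m^*=\I(z)$.

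Third, the conventional Moran's I based on a symmetric adjacency matrix is also covered. Adding a multiple of the identity makes that matrix positive semidefinite and changes the statistic by an increasing affine map.

\section{Discussion}
\label{sec:disc}

In the linear model of WDZ, a bound on Moran's I determines the worst-case bias exactly, the minimax error within a sharp factor of two, and the length of honest intervals up to constants. Some limits remain. The constants in Proposition \ref{honest} are not optimized and would give wide intervals in practice, and we do not treat the boundary $m=m^*$. The level $m$ must come from subject-matter knowledge, since adding a multiple of $z$ to $u$ changes its Moran's I but can be offset by changing $\tau$ and $\beta$. Finally, we have not considered nonlinear outcome models, heterogeneous effects, or unequal error variances.

\begin{thebibliography}{99}\small
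\bibitem[Armstrong et~al.(2020)]{akk} Armstrong, T. B., Koles\'ar, M., and Kwon, S. (2020), ``Bias-aware inference in regularized regression models,'' arXiv:2012.14823.
\bibitem[Baraud(2004)]{baraud} Baraud, Y. (2004), ``Confidence balls in Gaussian regression,'' \textit{Annals of Statistics}, 32, 528--551.
\bibitem[Cai and Low(2004)]{cailow} Cai, T. T. and Low, M. G. (2004), ``Minimax estimation of linear functionals over nonconvex parameter spaces,'' \textit{Annals of Statistics}, 32, 552--576.
\bibitem[Chattopadhyay and Zubizarreta(2023)]{cz} Chattopadhyay, A. and Zubizarreta, J. R. (2023), ``On the implied weights of linear regression for causal inference,'' \textit{Biometrika}, 110, 615--629.
\bibitem[Datta and Stein(2025)]{datta} Datta, A. and Stein, M. L. (2025), ``Consistent infill estimability of the regression slope between Gaussian random fields under spatial confounding,'' arXiv:2506.09267.
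\bibitem[Donoho(1994)]{donoho} Donoho, D. L. (1994), ``Statistical estimation and optimal recovery,'' \textit{Annals of Statistics}, 22, 238--270.
\bibitem[Dupont et~al.(2023)]{dupont} Dupont, E., Marques, I., and Kneib, T. (2023), ``Demystifying spatial confounding,'' arXiv:2309.16861.
\bibitem[Fieller(1954)]{fieller} Fieller, E. C. (1954), ``Some problems in interval estimation,'' \textit{Journal of the Royal Statistical Society B}, 16, 175--185.
\bibitem[Gilbert et~al.(2025)]{gilbert} Gilbert, B., Ogburn, E. L., and Datta, A. (2025), ``Consistency of common spatial estimators under spatial confounding,'' \textit{Biometrika}, 112, asae070.
\bibitem[Huang(2026)]{huang} Huang, X. (2026), ``The spatial confounding endgame: resolution, roughness, and the limits of effect estimation,'' arXiv:2611.38577.
\bibitem[Ibragimov and Khas'minskii(1985)]{ik} Ibragimov, I. A. and Khas'minskii, R. Z. (1985), ``On nonparametric estimation of the value of a linear functional in Gaussian white noise,'' \textit{Theory of Probability and Its Applications}, 29, 18--32.
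\bibitem[Melkman and Micchelli(1979)]{melkman} Melkman, A. A. and Micchelli, C. A. (1979), ``Optimal estimation of linear operators in Hilbert spaces from inaccurate data,'' \textit{SIAM Journal on Numerical Analysis}, 16, 87--105.
\bibitem[Mor\'e and Sorensen(1983)]{more} Mor\'e, J. J. and Sorensen, D. C. (1983), ``Computing a trust region step,'' \textit{SIAM Journal on Scientific and Statistical Computing}, 4, 553--572.
\bibitem[Narcisi et~al.(2024)]{narcisi} Narcisi, M., Greco, F., and Trivisano, C. (2024), ``On the effect of confounding in linear regression models: an approach based on the theory of quadratic forms,'' \textit{Environmental and Ecological Statistics}, 31, 433--461.
\bibitem[Paciorek(2010)]{paciorek} Paciorek, C. J. (2010), ``The importance of scale for spatial-confounding bias and precision of spatial regression estimators,'' \textit{Statistical Science}, 25, 107--125.
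\bibitem[Pan(2026)]{pan} Pan, S. (2026), ``Identifiability and partial identification under spatial confounding in additive risk models,'' arXiv:2611.16994.
\bibitem[Pratt(1961)]{pratt} Pratt, J. W. (1961), ``Length of confidence intervals,'' \textit{Journal of the American Statistical Association}, 56, 549--567.
\bibitem[Rudelson and Vershynin(2015)]{rv} Rudelson, M. and Vershynin, R. (2015), ``Small ball probabilities for linear images of high-dimensional distributions,'' \textit{International Mathematics Research Notices}, 2015, 9594--9617.
\bibitem[Woodward et~al.(2025)]{wdz} Woodward, S. M., Dominici, F., and Zubizarreta, J. R. (2025), ``Understanding spatial regression models from a weighting perspective in an observational study of Superfund remediation,'' arXiv:2508.19572.
\end{thebibliography}

\newpage
\appendix
\begin{center}\Large\textbf{Supplementary Materials}\end{center}

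Throughout, $v\in H$ denotes a unit eigenvector of $A$ with eigenvalue $\mx$, so that $Dv=0$.

\section{Proofs of Proposition \ref{exact} and Corollary \ref{cosine}}

\subsection*{Proof of Proposition \ref{exact}}
\begin{proof}
We work on $H$. For $t\notin[\mn,\mx]$, the operator $T_t=(tI-A)/(t-m)$ is positive definite, and $u^\top T_tu=1$ for every unit $u$ with $\I(u)=m$. By the Cauchy--Schwarz inequality, $(l^\top u)^2\le l^\top T_t^{-1}l$. This proves the upper bound.

For attainment we may assume $m\ge\I(l)$, since otherwise we replace $(A,m)$ by $(-A,-m)$. If $m=\I(l)$, take $u=l/\|l\|$ and let $t\to\infty$. If $m>\I(l)$, put $x_t=(tI-A)^{-1}l$ for $t>\mx$. When $\I(x_t)=m$ for some $t$, the vector $u=x_t/\|x_t\|$ gives equality in the Cauchy--Schwarz inequality. Otherwise $\I(x_t)<m$ for all $t>\mx$, because $\I(x_t)$ is continuous and tends to $\I(l)$ as $t\to\infty$. Let $l'$ be the projection of $l$ onto the top eigenspace of $A$. There are two cases.

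If $l'\ne0$, then $\I(x_t)\to\mx$ as $t\downarrow\mx$, so $m=\mx$. The vector $u=l'/\|l'\|$ has $(l^\top u)^2=\|l'\|^2=\lim_{t\downarrow\mx}l^\top T_t^{-1}l$.

If $l'=0$, then $x_t\to x=D^+l$ as $t\downarrow\mx$, where $D^+$ is the pseudoinverse, and $\I(x)\le m$. Put $q=l^\top x=x^\top Dx>0$ and $y=x\sqrt{(\mx-m)/q}$. Then $y\perp v$ and $\|y\|^2=(\mx-m)/(\mx-\I(x))\le1$. The unit vector $u=y+\sqrt{1-\|y\|^2}\,v$ has $u^\top Du=\mx-m$, so $\I(u)=m$. Also $(l^\top u)^2=(\mx-m)q=\lim_{t\downarrow\mx}l^\top T_t^{-1}l$.

This proves \eqref{psi}. As an infimum of affine functions of $m$, $\psi_l^2$ is concave. It is at most $\|l\|^2$, with equality at $m=\I(l)$.

Finally, $u^\top T_tu\le1$ for $u\in\C(m,1)$ and $t>\mx$, so $|l^\top u|\le\bar\psi_l(m)$. For $m\ge\I(l)$ the constructions above use only $t>\mx$, so they attain this bound. For $m<\I(l)$ it is attained by $u=l/\|l\|$, as we see by letting $t\to\infty$.
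\end{proof}

\subsection*{Proof of Corollary \ref{cosine}}
\begin{proof}
On $H$, let $\tilde A=(A-\mn I)/(\mx-\mn)$, so that $0\preceq\tilde A\preceq I$. Put $x=\sin^2\theta(m)$ and $y=\sin^2\theta(\I(l))$. For a unit $u$ with $\I(u)=m$, two applications of the Cauchy--Schwarz inequality give
\[
|l^\top u|\le|l^\top\tilde Au|+|l^\top(I-\tilde A)u|\le\|l\|\big\{\sqrt{xy}+\sqrt{(1-x)(1-y)}\big\}.
\]
The expression in braces is the stated cosine. If $\tilde A$ is a projection, write $l/\|l\|=\sqrt y\,v_++\sqrt{1-y}\,v_-$ with unit vectors $v_+$ in its range and $v_-$ in its kernel. Then $u=\sqrt x\,v_++\sqrt{1-x}\,v_-$ gives equality.

Next, let $a=\sigma^2+\rho^2\lambda_1\mn$ and $b=\sigma^2+\rho^2\lambda_1\mx$, so that $s_n\le a\le b\le s_1$. The squared cosine is at most $\{by+a(1-y)\}\{x/b+(1-x)/a\}$. The first factor equals $l^\top\Sigma l/\|l\|^2$. Also $\sigma^2+\rho^2\lambda_1m=bx+a(1-x)$, and
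\[
\Big(\frac xb+\frac{1-x}a\Big)\{bx+a(1-x)\}=1+x(1-x)\frac{(b-a)^2}{ab}\le\frac{(a+b)^2}{4ab}\le\frac{(s_1+s_n)^2}{4s_1s_n}.
\]
This gives the second inequality. The last claim follows from $l^\top\Sigma l\ge s_n\|l\|^2$ and $\sigma^2+\rho^2\lambda_1m\le s_1$.
\end{proof}

\section{Proofs of Propositions \ref{minbias} and \ref{minimax}}

\begin{lemma}[Geometry of the Moran class]\label{hull}
The convex hull of $\C(m,1)$ is
\[
\mathcal K=\{u\in H:\|u\|\le1,\ u^\top Du\le\mx-m\}.
\]
For each $u\in\mathcal K$ there is a vector $u_0$ with $u_0+su\in\C(m,1)$ for all $s\in[0,1]$.
\end{lemma}
\begin{proof}
A vector $y\in H$ lies in $\C(m)$ exactly when $y^\top Dy\le(\mx-m)\|y\|^2$. Hence $\C(m,1)\subset\mathcal K$, and $\mathcal K$ is convex. Given $u\in\mathcal K$, choose the sign of $v$ so that $v^\top u\ge0$, and choose $c_-\le0\le c_+$ with $\|u+c_\pm v\|=1$. Since $Dv=0$, both $u+c_\pm v$ lie in $\C(m,1)$, and $u$ lies between them.

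Put $u_0=c_+v$ and $y=u_0+su$. Since $v^\top u\ge0$,
\[
s=\|su+sc_+v\|\le\|y\|\le\|u+c_+v\|=1 .
\]
Thus $y^\top Dy\le s^2(\mx-m)\le(\mx-m)\|y\|^2$.
\end{proof}

In particular, $\bar\psi_l(m)=\max_{u\in\mathcal K}l^\top u$.

\subsection*{Proof of Proposition \ref{minbias}}
\begin{proof}
Every $l\in\mathcal L$ has $l^\top z=l^\top\tilde z=1$. If $m\le\I(z)$, then $z/\|z\|\in\C(m,1)$, so $\bar\psi_l(m)\ge1/\|z\|$. The OLS weights have norm $1/\|z\|$ and attain this value.

In the second case, let $a=\{(\mx-m)/\tilde z^\top D\tilde z\}^{1/2}$, which is the claimed minimum. Since $m\ge\I(\tilde z)$, we have $a\tilde z\in\mathcal K$, so $\bar\psi_l(m)\ge a$ for every $l\in\mathcal L$. The normal equations for $\tilde\beta$ show that $\tilde l\in\mathcal L$. For $u\in\mathcal K$, the Cauchy--Schwarz inequality gives $(\tilde l^\top u)^2\le u^\top Du/\tilde z^\top D\tilde z\le a^2$.
\end{proof}

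\subsection*{Proof of Proposition \ref{minimax}}
\begin{proof}
(a) By Proposition \ref{exact}, the objective in \eqref{V} equals $\inf_{t>\mx}l^\top\Sigma_tl$. Exchanging the two infima gives the formula for $V$. Along a minimizing sequence of $t$, the GLS weights have objective values that tend to $V$. The objective is strongly convex, so they converge to its unique minimizer.

(b) Let $l$ solve \eqref{V}. The estimator $l^\top Y$ gives the upper bound. Put $h=R\bar\psi_l(m)$, which is positive because $\mathcal K$ contains a neighborhood of zero in $H$. At the minimum, some subgradient of the objective lies in $\col(X,Z)$. Hence there are $u^*\in R\mathcal K$ with $l^\top u^*=h$, a vector $\beta^*$, and a scalar $a$ such that
\[
\sigma^2l+hu^*=X\beta^*+aZ .
\]
Taking the inner product with $l$ gives $a=V$. By Lemma \ref{hull}, there is $u_0$ such that the parameters
\[
u=u_0+su^*,\qquad\tau=-sV/h,\qquad\beta=-s\beta^*/h,\qquad 0\le s\le1,
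\]
all have $u\in\C(m,R)$. Their means are $\mu=u_0-s\sigma^2l/h$.

Put $k=\sigma\|l\|/h$, so that $V=h^2(1+k^2)$. Place equal prior mass on the values $0$ and $s$. The two effects are then $2\Delta$ apart and the two means are $2x\sigma$ apart, with $\Delta=sV/(2h)$ and $x=sk/2$. The Bayes risk is that of estimating $\pm\Delta$ from one draw of $\mathcal N(\pm x,1)$. With $\xi$ standard normal, it equals
\[
\Delta^2e^{-x^2/2}\,\E\frac1{\cosh(x\xi)}\ \ge\ \Delta^2e^{-x^2}=\frac V4\,s^2(1+k^2)e^{-s^2k^2/4},
\]
by Jensen's inequality. If $k\le2$, take $s=1$ and use $e^y\le1+4y$ on $[0,1]$. If $k>2$, take $s=2/k$ and use $4/e>1$. In both cases the risk is at least $V/4$.

For several confounders, the worst-case bias is the support function of a sum of sets $R_j\mathcal K_j$, so $u^*=\sum_ju_j^*$. We apply Lemma \ref{hull} to each summand, and the rest of the argument is unchanged.

(c) As $R\to0$, $V$ tends to $\sigma^2/\|z\|^2$, which is the minimax risk when $u=0$. So the upper constant is sharp.

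For the lower constant, take two clusters of seven units, treat six units of the first cluster, and let $X=1$. Then $A=vv^\top$ and $\I(Z)=3/4$. For $3/4<m<1$, the class $\C(m)$ is the union of two opposite convex cones around $\pm v$, each of half-angle less than $\pi/6$, and it does not contain $z$. Suppose $u_1,u_2\in\C(m,R)$ differ by a nonzero multiple of $z$. They cannot lie in opposite cones, for then $u_1-u_2\in\C(m)$. Hence both are nonzero and make an angle less than $\pi/3$, which gives $\|u_1-u_2\|\le R$.

Let $\mathcal T$ be the set of $t$ for which $P(Y-tZ)$ is within $\sqrt\sigma$ of $\C(m,R)$. Estimate $\tau$ by the midpoint of the convex hull of $\mathcal T$, or by OLS if $\mathcal T$ is empty. By compactness and the previous paragraph, the diameter of $\mathcal T$ is at most $R/\|z\|+o(1)$ as $\sigma\to0$, uniformly in $Y$. We have $\tau\in\mathcal T$ when $\|\epsilon\|\le\sqrt\sigma$, an event whose probability tends to one. The error is always at most $(2R+\sqrt\sigma+\|\epsilon\|)/\|z\|$. The worst-case risk is therefore at most $R^2/(4\|z\|^2)+o(1)$. Proposition \ref{minbias} gives $V\ge4(1-m)R^2/\|z\|^2$. Letting $\sigma\to0$ and then $m\downarrow3/4$ proves the claim.
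\end{proof}

\section{Proofs of Propositions \ref{ident} and \ref{honest}}

\subsection*{Proof of Proposition \ref{ident}}
\begin{proof}
Since $Q1=0$, the pair $(\mu,\tau)$ is compatible exactly when $(\mu-Wa)^\top Q(\mu-Wa)\ge0$ for some $a$ with $e^\top a=\tau$.

If $m<m^*$, the open set $\{a:a^\top W^\top QWa>0\}$ is nonempty and invariant under nonzero scaling. It therefore contains some $a_1$ with $e^\top a_1=1$. The choice $a=\tau a_1$ works for all large $|\tau|$.

If $m>m^*$, put $a_0=-N^{-1}W^\top Q\mu$, so that $e^\top a_0=l_0^\top\mu$. Completing the square gives
\[
(\mu-Wa)^\top Q(\mu-Wa)=\frac{\mu^\top G\mu}{e^\top N^{-1}e}-(a-a_0)^\top N(a-a_0).
\]
The minimum of $(a-a_0)^\top N(a-a_0)$ subject to $e^\top a=\tau$ is $(\tau-l_0^\top\mu)^2/e^\top N^{-1}e$. This gives \eqref{set}.
\end{proof}

\subsection*{Proof of Proposition \ref{honest}(a)}

We use Theorem 1.2 of \citet{rv}: if $\xi_1,\dots,\xi_n$ are independent with densities bounded by $\kappa$, then $a^\top\xi$ has density bounded by $\sqrt2\kappa$ for every unit vector $a$.

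\begin{lemma}[Quadratic forms]\label{quad}
Under Assumption \ref{errors}, every symmetric $\Omega$ satisfies $\Var(Y^\top\Omega Y)\le8\kappa\sigma^2\E\|\Omega Y\|^2$. If $\Omega\succeq0$ is nonzero and $0<\eta\le1/2$, then
\[
\pp(Y^\top\Omega Y\le\eta\,\E Y^\top\Omega Y)\le7\kappa\eta^{1/3}.
\]
\end{lemma}
\begin{proof}
The linear part $2\mu^\top\Omega\epsilon$ has variance $4\sigma^2\|\Omega\mu\|^2$. The quadratic part $\epsilon^\top\Omega\epsilon$ has variance at most $(\kappa+1)\sigma^4\|\Omega\|_F^2$. The first claim follows because $\E\|\Omega Y\|^2=\|\Omega\mu\|^2+\sigma^2\|\Omega\|_F^2$.

For the second, normalize so that $\E Y^\top\Omega Y=1$, and put $\delta=\sigma^2\|\Omega\|_{\rm op}$. The variance is at most $8\kappa\delta$, so Chebyshev's inequality bounds the probability by $32\kappa\delta$. Also $Y^\top\Omega Y\ge\delta(a^\top Y/\sigma)^2$ for a top unit eigenvector $a$, so the density bound gives the second estimate $2\sqrt2\kappa\sqrt{\eta/\delta}$. The geometric mean of these two estimates, with weights $1/3$ and $2/3$, is $256^{1/3}\kappa\eta^{1/3}$.
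\end{proof}

\begin{proof}[Proof of (a)]
The function $F_\Omega$ is nondecreasing in each argument and homogeneous of degree one. For $r=s^2/\omega^2$, the relation $l_0=(I+rM)l_r$ gives
\begin{equation}\label{Fid}
F_M(\omega,s)^2=\omega^2(1+r^2l_r^\top Ml_r)+s^2\|l_r\|^2 .
\end{equation}
By \eqref{set}, $(l_0^\top\mu-\tau)^2+\mu^\top M\mu\le\mu^\top B\mu$. Since $l_r^\top\mu-\tau=(l_0^\top\mu-\tau)-r\,l_r^\top M\mu$, the Cauchy--Schwarz inequality gives, for all $r\ge0$,
\begin{equation}\label{biasr}
(l_r^\top\mu-\tau)^2\le(1+r^2l_r^\top Ml_r)\,\mu^\top B\mu .
\end{equation}
Define the nonrandom quantities
\[
s^2=\E\hat\sigma^2,\quad q^2=\E\|BY\|^2,\quad p=\E Y^\top BY,\quad \omega_*^2=p+sq,\quad r_*=s^2/\omega_*^2 .
\]
Then $s\ge\sigma$, and $q>0$ because $B\ne0$. Also $p\ge\mu^\top B\mu\ge0$ because $\tr B\ge0$. Below, $C_1,C_2,C_3\ge1$ depend only on $(\alpha,\kappa)$.

\emph{Coverage.} By Lemma \ref{quad} and the Markov and Chebyshev inequalities, with probability at least $1-\alpha/2$,
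\[
\hat\sigma/s,\ \|BY\|/q\in[1/C_1,C_1],\qquad|Y^\top BY-p|\le C_1sq .
\]
On this event,
\[
\hat\omega^2\le p+(C_1+C_1^2)sq,\qquad \omega_*^2\le|Y^\top BY|+(C_1+1)C_1^2\hat\sigma\|BY\| .
\]
Hence $\hat\omega/\omega_*$, $\hat\sigma/s$, and $\hat r/r_*$ all lie in $[1/C_2,C_2]$. By \eqref{Fid} and \eqref{biasr},
\[
|l_{\hat r}^\top\mu-\tau|\le(\omega_*/\hat\omega)F_M(\hat\omega,\hat\sigma)\le C_2F_M(\hat\omega,\hat\sigma).
\]
For $r\in[r_*/C_2,C_2r_*]$ we have $\|l_r\|\le C_2\|l_{r_*}\|$ and $\|\partial_rl_r\|=\|M(I+rM)^{-1}l_r\|\le\|l_r\|/r$. Integrating the derivative over this range gives
\[
\E\sup_r|l_r^\top\epsilon|\le(1+2C_2\log C_2)\,\sigma\|l_{r_*}\|.
\]
So with probability at least $1-\alpha/2$ the supremum is at most $C_3\sigma\|l_{r_*}\|$. By \eqref{Fid}, $\sigma\|l_{r_*}\|\le F_M(\omega_*,s)$, which is at most $C_2F_M(\hat\omega,\hat\sigma)$ on the first event. The interval is therefore honest with $C=C_2(1+C_3)$.

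\emph{Length.} Let $\|\Pi\mu\|=\|\Pi u\|\le R$. Since $\mu^\top G\mu\ge0$, we have $\mu^\top G_-\mu\le\mu^\top G_+\mu\le g_1R^2$. Hence $s^2\le\sigma^2+2R^2/\nu\le2\sigma_R^2$. Taking $b_i=(g_i)_+$ in the definition of $\phi$ gives $\phi\le2\tr G_+\le2\nu g_1$, so
\begin{equation}\label{phisig}
\sigma_R^2\phi\le2\omega_R^2 .
\end{equation}
We have $G\preceq B\preceq G_+$ and $\|B\|_F+\tr B=\phi$, and $B$ shares its eigenvectors with $G$. Therefore $p\le\omega_R^2$ and
\[
q^2\le\phi\,\mu^\top(G_++G_-)\mu+\sigma^2\phi^2\le2\phi\,\omega_R^2 .
\]
By \eqref{phisig}, $sq\le\sqrt8\,\omega_R^2$. Lemma \ref{quad} now gives $\E\hat\omega^2\le p+(\sqrt{8\kappa}+1)sq\le(4+8\sqrt\kappa)\,\omega_R^2$. Monotonicity and homogeneity give
\[
\E F_M(\hat\omega,\hat\sigma)\le\Big(\frac{\E\hat\omega}{\omega_R}+\frac{\E\hat\sigma}{\sigma_R}\Big)F_M(\omega_R,\sigma_R),
\]
and the factor in parentheses is bounded in terms of $\kappa$. Finally, comparing eigenvalues shows that $G_-\preceq M+\phi I$. With \eqref{phisig}, this gives
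\[
\sigma_R^{-2}I+\omega_R^{-2}G_-\preceq3(\sigma_R^{-2}I+\omega_R^{-2}M).
\]
Hence $F_M(\omega_R,\sigma_R)\le\sqrt3\,\Lambda(R,\sigma)$.
\end{proof}

\subsection*{Proof of Proposition \ref{honest}(b)}

Let $x_1$ be a unit eigenvector of $G$ with eigenvalue $g_1$, and put $c_0=(1-\alpha)^2/39600$.

\begin{lemma}[Effects that cannot be excluded]\label{point}
Let $Y\sim\mathcal N(\mu,\sigma^2I)$ with $\mu^\top G\mu\ge0$, and put $\omega^2=\mu^\top G\mu+\sigma^2\phi$. There is an interval $\mathcal J$ of length at least $F_{G_-}(\omega,\sigma)/5$ such that every honest set satisfies $\pp(t\in\CI)\ge c_0$ for all $t\in\mathcal J$.
\end{lemma}
\begin{proof}
By rescaling we may take $\sigma=1$. We build alternatives by shifting the mean and by turning part of the noise into confounding.

\emph{Shifts.} Choose the sign of $x_1$ so that $x_1^\top\mu\ge0$, and put $\mu_1=\mu+x_1$. Then $\mu_1^\top G\mu_1\ge\mu^\top G\mu+g_1$. Let
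\[
\Gamma=(I+G_-/\omega^2)^{-1},\qquad \Delta^2=l_0^\top\Gamma l_0,\qquad h=\pm\Gamma l_0/\Delta,
\]
with the sign chosen so that $\mu_1^\top Gh\ge0$. Since $h^\top\Gamma^{-1}h=1$, we have $\|h\|\le1$ and $h^\top Gh\ge-\omega^2$. Also $|l_0^\top h|=\Delta$ and $F_{G_-}(\omega,1)^2=\omega^2+\Delta^2$.

\emph{Random confounding.} Let $\mathcal E$ be the orthogonal complement of $x_1,h,l_0,G\mu_1,Gh$. It has codimension $k\le5$. Let $g'$ be the ordered eigenvalues of the compression of $G$ to $\mathcal E$, and put $\phi'=\phi(g')$, with $\phi'=0$ if $\mathcal E=\{0\}$. Cauchy interlacing gives $g_i'\ge g_{i+k}$. Prefixing $k$ copies of $g_1$ to a vector that is feasible for $\phi'$ thus gives one that is feasible for $\phi$. Hence $\phi\le\phi'+10g_1$.

The function $b\mapsto\|b\|+(\sum_ib_i)_+$ is the support function of the compact convex set
\[
\{\pi:\|\pi-\vartheta1\|\le1\text{ for some }\vartheta\in[0,1]\}.
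\]
Also $\inf_{b\ge g'}b^\top\pi$ equals $\sum_ig_i'\pi_i$ if $\pi\ge0$, and $-\infty$ otherwise. By the minimax theorem there are therefore $\pi\ge0$ and $\vartheta\in[0,1]$ with $\|\pi-\vartheta1\|\le1$ and $\sum_ig_i'\pi_i=\phi'$. Let $\zeta\in\mathcal E$ have independent $\mathcal N(0,\pi_i/2)$ coordinates in the eigenbasis of the compression.

The variable $T=\zeta^\top G\zeta-\phi'/2$ is a centered weighted sum of independent $\chi^2_1$ variables, so $\E T^4\le15(\E T^2)^2$. If $T$ is not identically zero, the Cauchy--Schwarz and H\"older inequalities give
\[
\pp(T\ge0)\ge\frac{(\E|T|)^2}{4\E T^2}\ge\frac{(\E T^2)^2}{4\E T^4}\ge\frac1{60}.
\]
The same conclusion is trivial if $T=0$.

For $0\le a\le1/5$, put $\mu'=\mu_1+ah+\zeta$. By the definition of $\mathcal E$, we have $l_0^\top\mu'=l_0^\top\mu_1+a\,l_0^\top h$. On the event $T\ge0$,
\[
\mu'^\top G\mu'\ge\mu^\top G\mu+g_1+\frac{\phi'}2-a^2\omega^2\ge\frac{\omega^2}{10}-\frac{\omega^2}{25}\ge\frac{\omega^2}{25}.
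\]
Let $\mathcal J$ be the set of $t$ within $\omega/5$ of $l_0^\top\mu_1+a\,l_0^\top h$ for some $a\in[0,1/5]$. It is an interval of length $(\Delta+2\omega)/5\ge F_{G_-}(\omega,1)/5$. Fix $t\in\mathcal J$ and a corresponding $a$. By \eqref{set}, $(\mu',t)$ is compatible whenever $T\ge0$.

\emph{Change of measure.} Let $\bar\pp$ be the law of $Y$ when $Y\mid\zeta\sim\mathcal N(\mu',(1-\vartheta/2)I)$. Honesty gives $\bar\pp(t\in\CI)\ge(1-\alpha)/60$. The law $\bar\pp$ is Gaussian with mean $\mu+y$, where $y=x_1+ah\in\mathcal E^\perp$ and $\|y\|\le6/5$. Its covariance has eigenvalues $1+\delta_i$, with $\delta_i=(\pi_i-\vartheta)/2$ on $\mathcal E$ and $\delta_i=-\vartheta/2$ on $\mathcal E^\perp$. The $\delta_i^2$ on $\mathcal E$ sum to at most $1/4$. Direct integration gives
\[
\E\Big(\frac{d\bar\pp}{d\pp}\Big)^2=\prod_i(1-\delta_i^2)^{-1/2}\exp\Big(\frac{\|y\|^2}{1+\vartheta/2}\Big)\le\Big(\frac43\Big)^{1/2+5/2}e^{36/25}<11 .
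\]
By the Cauchy--Schwarz inequality, $\{(1-\alpha)/60\}^2\le11\,\pp(t\in\CI)$.
\end{proof}

\begin{proof}[Proof of (b)]
Put $\mu_0=Rx_1/2$ and $\eta^2=c_0R^2/(32\nu)$. Draw $\mu\sim\mathcal N(\mu_0,\eta^2I)$, and then draw $Y\sim\mathcal N(\mu,\sigma^2I)$. By Markov's inequality, with probability at least $1-c_0/2$,
\[
(\mu-\mu_0)^\top J(\mu-\mu_0)\le R^2/16 .
\]
On this event $\|\Pi\mu\|\le R$, $x_1^\top\mu\ge R/4$, and $\mu^\top G_-\mu\le g_1R^2/16$. Hence $\mu^\top G\mu\ge0$, and by Proposition \ref{ident}, $\mu$ arises from some $u\in\C(m)$ with $\|\Pi u\|\le R$.

Marginally, $Y\sim\mathcal N(\mu_0,\sigma_1^2I)$ with $\sigma_1^2=\sigma^2+\eta^2$. Let $\mathcal J$ be the interval of Lemma \ref{point} for this law, and let $L$ be the supremum in (b). By Fubini's theorem,
\[
c_0|\mathcal J|\le\E|\CI\cap\mathcal J|\le L+\frac{c_0}2|\mathcal J| .
\]
Thus $L\ge(c_0/10)F_{G_-}(\omega,\sigma_1)$, where $\omega^2=g_1R^2/4+\sigma_1^2\phi\ge\omega_R^2/4$ and $\sigma_1^2\ge(c_0/32)\sigma_R^2$. Monotonicity and homogeneity give the claim with $c=(c_0/10)\sqrt{c_0/32}$.
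\end{proof}

\section{The balanced random effects design}
\label{sec:example}

We verify \eqref{reex}. Let $j=\I(Z)=m^*$, and write $z/\|z\|=\sqrt j\,v_++\sqrt{1-j}\,v_-$ with unit vectors $v_+$ in the range of $A$ and $v_-$ in its kernel in $H$. The weights $\tilde l$ have $\|\tilde l\|^2=1/\{(1-j)\|z\|^2\}$, and every $l\in\mathcal L$ has $\|l\|\ge1/\|z\|$. Together with Proposition \ref{minbias}, this gives the order of $V$.

Here $N=(m-j)\|z\|^2\asymp\|z\|^2$, $l_0=-Qz/N$, and $G=(Q+Qzz^\top Q/N)/N$. On the orthogonal complement in $H$ of the plane spanned by $v_\pm$, we have $G=Q/N$. Its eigenvalues there are $(1-m)/N$, with multiplicity $K-2$, and $-m/N$, with multiplicity $n-K-1\ge K-1$. Within the plane, $Gz=0$. Taking the trace shows that the other eigenvalue is
\[
g_1=\frac{m(1-m)}{(m-j)N}\in\Big[\frac{1-m}N,\frac{2(1-m)}N\Big].
\]
The vector $l_0$ lies in this plane, so $G_-l_0=0$. Also
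\[
\|l_0\|^2=\frac{j(1-m)^2+(1-j)m^2}{(m-j)^2\|z\|^2}\asymp\|z\|^{-2},\qquad \frac1\nu\le\frac{g_1}{\tr G_-}\le4(1-m).
\]
Finally, $\phi\ge\|G_+\|_F\ge g_1\sqrt{K-1}/2$. For the reverse bound, let $b$ keep the positive eigenvalues, equal $-(1-m)/N$ at $K-2$ of the negative positions, and vanish elsewhere. Then $b\ge g$ and $\sum_ib_i=g_1$, so $\phi\le(1+\sqrt{2K})g_1$. Substituting these estimates into $\Lambda^2=\omega_R^2+\sigma_R^2\|l_0\|^2$ gives \eqref{reex}.

\end{document}
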